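\documentclass[twoside]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The two-species particle approximation of the\\ parabolic-parabolic Keller-Segel model in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the two-dimensional parabolic-parabolic Keller-Segel model from Stevens' system of $N$ cells and finitely many chemoattractant particles. It is enough that the number of chemoattractant particles sensed by a cell grows like an arbitrarily small power of $N$. This goes beyond the scaling recently proposed as the best possible one, and includes regimes where the noise in the drift of a cell diverges. The limit holds for any mass, up to the blow-up time. Below the critical mass $8\pi$, a free energy estimate based on Onofri's inequality extends it to polynomially long times. The noise is removed by correctors of arbitrary order, which are estimated by duality.
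\end{abstract}

\paragraph{keywords.} Chemotaxis, mean-field limit, energy method, Onofri inequality, correctors, Wick polynomials.

\section{Introduction}

A cell has no direct access to a concentration. It counts the molecules that reach its neighbourhood, and the count is noisy \cite{BP}. Continuum descriptions of chemotaxis neglect this noise. The best known of them is the Keller-Segel model \cite{KS},
\begin{equation}\label{KS}
\left\{\begin{array}{rcl}
\partial_tn&=&\Delta n-\nabla\cdot(n\nabla c),\\[1mm]
\e\partial_tc&=&\Delta c+n-\alpha c,
\end{array}\right.\qquad t>0,\ x\in\R^2,
\end{equation}
for a cell density $n$ and a chemical concentration $c$, with $\e>0$ and $\alpha\ge0$. The sensitivity has been absorbed in the conserved mass $M=\int n_0\,dx$. Calvez and Corrias \cite{CC} proved global existence for $M<8\pi$ by combining the free energy with Onofri's inequality. See \cite{Mi,Ho} for more general data and for $M=8\pi$.

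Stevens \cite{St} proposed a microscopic model in which both the cells and the chemical are made of particles. We use the version of Fournier and Toma\v sevi\'c \cite{FT2}. There are $N\ge2$ cells $X^1,\dots,X^N$ of mass $m=M/(N-1)$, initially independent with law $n_0/M$. The chemical comes in \emph{quanta} of mass $1/\kappa$.
\begin{itemize}
\item Initially there are $\lfloor\kappa\|c_0\|_1\rfloor$ independent quanta with law $c_0/\|c_0\|_1$.
\item Each cell emits quanta at its own position, at rate $\kappa m/\e$.
\item Each quantum performs a Brownian motion with generator $\Delta/\e$ and dies at rate $\alpha/\e$.
\end{itemize}
Let $\nu^i_t$ be the mass distribution of the living quanta that were not emitted by cell $i$. The cells sense it through a kernel $\phi_\ell=\ell^{-2}\phi(\cdot/\ell)$ and move according to
\begin{equation}\label{PS}
dX^i_t=\sqrt2\,dB^i_t+(\nabla\phi_\ell*\nu^i_t)(X^i_t)\,dt .
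\end{equation}
All the Brownian motions, clocks and initial positions are independent. Since $\nabla\phi_\ell$ is Lipschitz, the system has a unique global solution. We set $\mu_t=m\sum_i\delta_{X^i_t}$ and let $N\to\infty$, with $\kappa=\kappa_N$ and $\ell=\ell_N$. In the notation of \cite{FT2}, our $M$, $\ell^2$ and $\kappa$ are $\chi$, $\e_N$ and $(N-1)M_N/\chi$.

Much of the work on particle approximations concerns systems made of cells only. We refer to \cite{FJ,BJW} for the parabolic-elliptic model, and to \cite{BF,JTT,FT1,Q} for cells that interact through their past trajectories. The chemical noise is absent from these systems. For the two-species system, Stevens obtained convergence towards smooth solutions when $\kappa$ is of order $N$. As computed in \cite{FT2}, her conditions require $N\ell^{30+}\to\infty$. The best result known to us is \cite{FT2}. It gives convergence along subsequences when $\kappa\ell^{6+}\to\infty$ (with a mild additional condition) and $M$ is below an explicit threshold, shown to be at least $1.39$ for $\e=1$. Two questions are left open there. Does the result hold for all $M<8\pi$? Can one reach the condition $\kappa\ell^4\to\infty$? The latter is what makes the noise in the drift of \eqref{PS} small, and it is regarded in \cite{FT2} as the best possible condition.

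Our goal is to answer both questions, and to show that the exponent $4$ can be lowered to any exponent larger than $2$. We assume throughout that
\begin{description}
\item[(H1)] $n_0\in L^1\cap L^\infty$ and $c_0\in L^1\cap W^{1,\infty}$ are non-negative, and $M>0$;
\item[(H2)] $\phi$ is an even probability density in the Schwartz class;
\item[(H3)] $\ell\to0$ and, for some $\delta\in(0,1)$,
\[
\kappa\ell^2\ge N^\delta,\qquad N\ell\ge N^\delta,\qquad\kappa\le N^{1/\delta}.
\]
\end{description}
The first inequality is the essential one, $\kappa\ell^2$ being the order of the number of quanta that a cell senses. When $\kappa\le CN^2$ it implies the other two, with a smaller $\delta$.

Under (H1), system \eqref{KS} has a unique solution with $n\in L^\infty_{loc}([0,T^*);L^1\cap L^\infty)$ on a maximal interval $[0,T^*)$. Let $Y^i$ solve
\[
dY^i_t=\sqrt2\,dB^i_t+\nabla c(t,Y^i_t)\,dt,\qquad Y^i_0=X^i_0 .
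\]
These processes are independent, and $Y^i_t$ has law $n(t)/M$. We denote by $d$ the bounded Lipschitz distance, and by $d_{loc}$ its variant in which each test function is supported in some ball of radius one. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$.

\begin{thm}[Mean-field limit]\label{th1}
Assume (H1)--(H3), with $M$ arbitrary, and let $T<T^*$. For every $\theta>0$, w.o.p.,
\[
\sup_{t\le T}d(\mu_t,n(t))+\max_i\sup_{t\le T}|X^i_t-Y^i_t|\le\theta .
\]
Moreover, for each $t\le T$, the sensed concentration $\phi_\ell*\nu^1_t$ converges to $c(t)$ locally uniformly, in probability.
\end{thm}

\begin{thm}[Subcritical mass and long times]\label{th2}
Assume (H1)--(H3) and $M<8\pi$. Then Theorem \ref{th1} holds for every finite $T$. Furthermore, for all $a,\theta>0$, w.o.p.,
\[
\sup_{0\le t\le N^a}d_{loc}(\mu_t,n(t))\le\theta .
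\]
\end{thm}

For instance, let $\kappa$ be of order $N$ and $\ell^2=N^{-s}$. The admissible range is $s<1/15$ in \cite{St} and $s<1/3$ in \cite{FT2}, and the range proposed in \cite{FT2} is $s<1/2$. Ours is $s<1$. More generally, when $\ell\to0$, the condition $\kappa\ell^4\to\infty$ implies (H3) if $N^{\delta'}\le\kappa\le N^{4-\delta'}$ for some $\delta'>0$.

The exponent $2$ cannot be lowered in Theorem \ref{th1}. Indeed, near any quantum, $\phi_\ell*\nu^1_t$ reaches the value $\|\phi\|_\infty/(\kappa\ell^2)$, so the last assertion fails if $\kappa\ell^2\to0$. We do not determine the limit of the cells in that regime. Let us also point out that \cite{FT2}, for small mass, allows rougher data and kernels, as well as sequences excluded by (H3), such as $\ell\ll1/N$.

Two difficulties have to be faced. The first is that the drift in \eqref{PS} carries a noise of size $\eta/\ell$, where
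\[
\eta=(\kappa\ell^2)^{-1/2}\le N^{-\delta/2}.
\]
This noise may diverge, and the cells are correlated with it. We show that its integral along a trajectory is nevertheless small, by means of a corrector expanded to order about $2/\delta$ in $\eta$. Correctors and their chaos expansions are classical in homogenization \cite{KLO}, and so is the use of a symmetry to cancel the mean drift in a weakly disordered medium \cite{BK}. Here the drift is a gradient, no invariant measure is known, and the medium is produced by the cells. We estimate the correctors together with a dual family of kernels, each family controlling the other.

The second difficulty is that comparison with the solution of \eqref{KS} deteriorates with time. Here we use the idea of \cite{CC}: keep the chemical as an independent variable in the free energy, bound this energy from below by entropy minimization and Onofri's inequality, and absorb additional drifts in the entropy production. We turn this into an estimate that is independent of the initial data and of the past of the chemical. It can therefore be applied afresh on every time window.

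Section \ref{sec:free} contains this estimate. Section \ref{sec:wick} introduces the Wick polynomials of the noise and bounds their moments. The correctors are constructed in Section \ref{sec:dual}. In Section \ref{sec:reg} we remove the noise from the trajectories and deduce a regularizing effect. The theorems are proved in Section \ref{sec:limit}, and two routine verifications are postponed to Section \ref{sec:app}.

Constants $C$ never depend on $N$. We write $P_t=e^{t(\Delta-\alpha)/\e}$, and
\[
K_t(x)=\frac1{4\pi t}\exp\Big(-\frac{\alpha t}\e-\frac{\e|x|^2}{4t}\Big)
\]
for the kernel of $\e^{-1}P_t$. We fix a radial non-increasing Lipschitz function $\chi$ with $\mathbf 1_{B(0,1)}\le\chi\le\mathbf 1_{B(0,2)}$, and we set
\[
\Theta(\mu,r)=\sup_{x\in\R^2}\int\chi\Big(\frac{y-x}r\Big)\mu(dy),\qquad\beta=1+\frac\delta2 .
\]

\section{The free energy and the control of concentration}\label{sec:free}

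Covering the plane with balls of radius $\sqrt t$ gives, uniformly in $\alpha$,
\begin{equation}\label{Kbound}
\|\nabla K_t*\mu\|_\infty\le Ct^{-3/2}\,\Theta(\mu,\sqrt t).
\end{equation}
Let $h$ be a bounded continuous vector field on $(0,T]\times\R^2$. A \emph{Morrey solution with external drift $h$} is a vaguely continuous family $(n_t)_{0\le t\le T}$ of non-negative measures of mass at most $M$ such that $\sup_{t,r}r^{-\beta}\Theta(n_t,r)<\infty$ and, in the sense of distributions,
\begin{equation}\label{KSh}
\partial_tn=\Delta n-\nabla\cdot\big(n(\nabla v+h)\big),\qquad v(t)=\int_0^tK_{t-s}*n_s\,ds .
\end{equation}
System \eqref{KS} corresponds to $h=P_t\nabla c_0$. A Morrey solution has a bounded drift and constant mass, and it has a density which is bounded away from $t=0$ (Appendix \ref{ap:morrey}).

We shall use Onofri's inequality \cite{On}, in the form of \cite[Lemma 3.1]{CC}, and a sharp Gagliardo-Nirenberg inequality \cite{DD}. For $f\in H^1(\R^2)$ and $H(x)=\pi^{-1}(1+|x|^2)^{-2}$, they read
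\begin{equation}\label{ineq}
\log\int e^fH\le\int fH+\frac1{16\pi}\int|\nabla f|^2,\qquad\qquad\pi\int f^6\le\int|\nabla f|^2\int f^4 .
\end{equation}

\begin{proposition}[{\em A priori} estimate]\label{prop:free}
Assume $M<8\pi$ and $\|h(t)\|_\infty\le C_ht^{-1/2}$. There is a constant $C_*$, depending only on $M$, $\e$ and $C_h$, such that every Morrey solution satisfies
\[
\Theta(n_t,\lambda\sqrt t)\le\frac{C_*}{\log(1/\lambda)},\qquad0<t\le T,\quad0<\lambda\le\tfrac12 .
\]
\end{proposition}

The entropy $(1+n)\log(1+n)$ used below comes from \cite{Na,Mi}. The second step adapts a computation of \cite{BCC} for the parabolic-elliptic model.

\begin{proof}
Parabolic scaling preserves the hypotheses and only changes $\alpha$, on which no constant will depend. So we take $t=T=1$. We transfer to $h$ the part of $\nabla v$ produced before time $1/4$. Then $v(t)=\int_{1/4}^tK_{t-s}*n_s\,ds$ solves $\e\partial_tv=\Delta v-\alpha v+n$, and on $[1/2,1]$
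\begin{equation}\label{vp}
\|h\|_\infty\le C,\qquad v\ge0,\qquad\|v\|_p\le C_p\quad(1\le p<\infty).
\end{equation}
As $n$ and its drift are bounded on $[1/4,1]$, we have $n\in L^2_tH^1\cap H^1_tH^{-1}$ and $v\in L^2_tH^2\cap H^1_tL^2$ there. This justifies the computations below.

{\sl First step: the dissipation.} Put $u=1+n$, $z=\nabla(\log u-v)$, $S=\int u\log u$ and
\[
\cE=S-\int nv+\frac12\int|\nabla v|^2+\frac\alpha2\int v^2,\qquad\cD=\int u|z|^2+\e\int|\partial_tv|^2 .
\]
Since $\nabla n-n\nabla v=uz+\nabla v$, we get
\begin{equation}\label{diss}
\frac{d\cE}{dt}=-\cD-\int\nabla v\cdot z+\int nh\cdot z\le-\frac12\cD+\|\nabla v\|_2^2+C .
\end{equation}

{\sl Second step: an upper bound for $\cE$.} Let $k\ge2$ and $f=(u^{1/4}-k^{1/4})_+$, so that $\int f^4\le M$. Multiply $uz=\nabla u-u\nabla v$ by $\frac12u^{-3/2}\nabla u\,\mathbf 1_{\{u>k\}}$ and integrate. Using $-\Delta v\le n-\e\partial_tv$ and $(\sqrt u-\sqrt k)_+^2\le n$, we find
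\begin{align*}
8\|\nabla f\|_2^2&\le\int(-\Delta v)(\sqrt u-\sqrt k)_++2k^{-1/4}\sqrt\cD\,\|\nabla f\|_2\\
&\le\int_{\{u>k\}}u^{3/2}+\sqrt{\e M\cD}+2k^{-1/4}\sqrt\cD\,\|\nabla f\|_2 .
\end{align*}
Choose $\sigma>0$ with $(1+\sigma)M<8\pi$. The set $\{u>k\}$ has measure at most $2M/k$. Hence, by \eqref{ineq},
\[
\int_{\{u>k\}}u^{3/2}\le(1+\sigma)\int f^6+C\sqrt k\le(1+\sigma)\frac M\pi\|\nabla f\|_2^2+C\sqrt k .
\]
Taking $k=2+\cD$, we obtain $\|\nabla f\|_2^2\le C(1+\sqrt\cD)$, and then $\int n^{3/2}\le C(1+\sqrt\cD)$. By \eqref{vp},
\[
\|\nabla v\|_2^2+\alpha\|v\|_2^2=\int(n-\e\partial_tv)v\le C(1+\sqrt\cD).
\]
Since $u\log u\le C(n+n^{3/2})$, it follows that $\cE\le C(1+\sqrt\cD)$. Thus \eqref{diss} gives $\frac{d\cE}{dt}\le C-C^{-1}(\cE)_+^2$ on $[1/2,1]$. Therefore $\cE(1)\le C$, whatever the value of $\cE(1/2)$.

{\sl Third step: a lower bound for $\cE$.} Let $q=8\pi/M>1$ and $\Omega=\{v>1\}$, so that $|\Omega|\le C$. Apply Onofri's inequality to $qv^*$, where $v^*$ is the symmetric decreasing rearrangement of $v$. The weight $H$ is bounded, and it is bounded from below on the centred ball of area $|\Omega|$. So \eqref{vp} and the P\'olya-Szeg\H o inequality give
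\[
\log\int_\Omega e^{qv}\le C+\frac{q^2}{16\pi}\|\nabla v\|_2^2 .
\]
With $M'=\int_\Omega n\le M$, entropy minimization (Jensen's inequality) reads
\[
\int_\Omega(qnv-n\log n)\le M'\log\int_\Omega e^{qv}-M'\log M' .
\]
Hence $q\int nv\le S+\frac q2\|\nabla v\|_2^2+C$, and so $\cE\ge(1-M/8\pi)S-C$. We conclude that $S(1)\le C$. Finally, splitting $n$ at the level $1/\lambda$ gives $\Theta(n_1,\lambda)\le4\pi\lambda+S(1)/\log(1/\lambda)$.
\end{proof}

\section{{\em A priori} estimates for the chemical noise}\label{sec:wick}

From now on we fix $a>0$ and work on $[0,N^a]$. We may assume that the initial number of quanta is Poisson with mean $\kappa\|c_0\|_1$. Indeed, the original system is recovered by conditioning on an event of probability at least $N^{-C}$, and this preserves statements that hold w.o.p. It is convenient to create this Poisson cloud during the time interval $[-1,0]$, with intensity $\kappa c_0(x)\,dx\,dt$, the quanta neither moving nor dying before time $0$.

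The total number of quanta ever created is Poisson with mean at most $N^C$. So there is $C_0$ such that, w.o.p., all the drifts are bounded by $N^{C_0}$ and each cell $i$ stays in the ball $\cB=B(X^i_0,N^{C_0})$. In this section we fix $i$, condition on the initial positions of the cells, and omit the index $i$. We compare $\nu=\nu^i$ with the random function
\[
\gamma_t=\gamma^i_t=P_tc_0+m\sum_{j\ne i}\int_0^tK_{t-s}(\cdot-X^j_s)\,ds\quad(t\ge0),\qquad\gamma_t=(1+t)c_0\quad(t<0).
\]
For any square $Q$ of side $\ell$, the bound on the total mass of the cells gives
\begin{equation}\label{gam}
\int_Q\gamma_t\le C\ell^2+C\int_0^{N^a}\min(1,\ell^2/s)\,ds\le C\ell^2\log N .
\end{equation}

A \emph{kernel of degree $k$} is a symmetric Schwartz function on $(\R^2)^k$, or a number if $k=0$. The symmetrized tensor product is denoted by $\odot$. Given $x\in\R^2$, write the positions of the quanta counted in $\nu_t$ as $x+\ell y_q$. The Wick (or Charlier) polynomials $W_t(f)(x)$, linear in the kernel $f$, are defined by the generating function
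\begin{equation}\label{gen}
\cZ_t(u)=\prod_q\big(1+\eta u(y_q)\big)\exp\Big(-\frac1\eta\int\gamma_t(x+\ell y)u(y)\,dy\Big)=\sum_{k\ge0}\frac1{k!}W_t(u^{\otimes k})(x).
\end{equation}
They are the usual Poisson chaoses \cite{LP} when $\gamma$ is deterministic. Here $\nu_t$ is not a Poisson cloud, even given the cells, and we shall only use martingale properties. With $g=-\nabla\phi$ we have
\begin{equation}\label{noise}
\phi_\ell*(\nu_t-\gamma_t)=\eta W_t(\phi),\qquad\nabla\phi_\ell*(\nu_t-\gamma_t)=\frac\eta\ell W_t(g).
\end{equation}
On kernels of degree $k$ we define
\begin{gather*}
A_+f=g\odot f,\qquad A_0f=\sum_jg(y_j)f,\qquad A_-f=k\int g(y)f(y,\cdot)\,dy,\\
D=-\sum_j\nabla_{y_j},\qquad\cL=-D\cdot D-\frac1\e\sum_j\Delta_{y_j}.
\end{gather*}
Let $W^q$ be the polynomial obtained by removing the quantum $q$ from \eqref{gen}. The next lemma is proved in Appendix \ref{ap:wick}.

\begin{lem}\label{lem:alg}
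Let $f$ have degree $k$. Then $\nabla_xW(f)=\ell^{-1}W(Df)$ and
\begin{equation}\label{prod}
W(g)W(f)=W(A_+f)+\eta W(A_0f)+k\int\gamma(x+\ell y)g(y)W(f(y,\cdot))\,dy .
\end{equation}
Moreover, $|W^q(f)|\le C\sum_{j=0}^k|W(f(y_q,\dots,y_q,\cdot))|$, where $y_q$ is repeated $j$ times. For $t\ge0$,
\begin{equation}\label{ito}
dW_t(f)=\frac1\e W_t\Big(\ell^{-2}\sum_j\Delta_{y_j}f-k\alpha f\Big)dt+d\cM_t(f).
\end{equation}
The martingale $\cM(f)$ is the sum of three parts:
\begin{enumerate}[(i)]
\item $\sqrt{2/\e}\,(k\eta/\ell)\sum_q\int W^q(\nabla_{y_1}f(y_q,\cdot))\cdot d\widetilde B^q$, where $\widetilde B^q$ drives the quantum $q$;
\item the compensated jumps $-k\eta W^q(f(y_q,\cdot))$ caused by deaths;
\item the compensated jumps $k\eta W(f(y,\cdot))$ caused by births at points $x+\ell y$.
\end{enumerate}
For $t<0$, $W_t(f)$ is a martingale of type (iii), and it vanishes at $t=-1$ if $k\ge1$.
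\end{lem}

We write $U\prec b$ if $\|U\|_{L^p}\le C_{p,\sigma}N^\sigma b$ for all $p<\infty$ and $\sigma>0$. The constants must be uniform in the time, the cell and the kernel under consideration. We shall use Burkholder's inequality in the form
\begin{equation}\label{BDG}
\E|\cM_t|^p\le C_p\Big(\E\langle\cM\rangle_t^{p/2}+\E\sum_{s\le t}|\Delta\cM_s|^p\Big),\qquad p\ge2,
\end{equation}
for martingales starting from $0$. The total jump rate is $\prec N^C$ with $C$ independent of $p$. So, taking $p$ large, jumps of size $\prec b$ contribute only $\prec b$ to $\cM_t$.

\begin{lem}[Moment Lemma]\label{lem:mom}
For each $k$ there is $s_k$ such that, for deterministic kernels $f$ of degree $k$ and $t\in[-1,N^a]$,
\[
\sup_{x\in\cB}|W_t(f)(x)|\prec\|f\|_{H^{s_k}} .
\]
If $k\ge1$, the following quantities at time $t$, maximized over $x\in\cB$, are also $\prec\|f\|_{H^{s_k}}$: the square root of $\ell^2\,d\langle\cM(f)\rangle_t/dt$, the largest possible jump of $\cM(f)$ divided by $\eta$, and $\sup_y|W_t(f(y,\cdot))|$. The last bound does not require symmetry in the first variable.
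\end{lem}

\begin{proof}
{\sl First step: counting the quanta.} Fix $t$ and $u\ge0$, and set $u_s=e^{(t-s_+)(\ell^{-2}\Delta-\alpha)/\e}u$. The computation of Appendix \ref{ap:wick} shows that $\cZ_s(u_s)$ is a positive local martingale, so $\E\cZ_t(u)\le1$. Take for $\eta u$ a fixed bump function equal to $1$ on a unit square. By \eqref{gam}, the number of quanta in a given square of side $\ell$ exceeds $C\eta^{-2}\log N+j$ with probability at most $2^{-j}$. A union bound gives, uniformly in $z\in\mathbb Z^2$,
\[
\cN_z:=\eta^2\sup_{x\in\cB}\#\{q:\ y_q\in z+[0,1]^2\}\prec1 .
\]

{\sl Second step: the martingale.} We argue by induction on $k$, the case $k=0$ being trivial. For a function $f$ on $(\R^2)^k$ which is symmetric in its last $k-1$ variables, put
\[
S_z(f)=\sum_{j=1}^k\ \sup_{x\in\cB}\ \sup_{y\in z+[0,1]^2}|W_t(f(y,\dots,y,\cdot))(x)|,
\]
where $y$ is repeated $j$ times. Apply the embedding $H^2\subset L^\infty$ on the square, then Minkowski's inequality and the induction hypothesis. This gives $S_z(f)\prec c_z$, where $c_z^2$ is the integral over the square of the squared Sobolev norms of $f(y,\dots,y,\cdot)$ and of its first two derivatives in $y$. By the trace theorem, $\sum_zc_z^2\le C\|f\|_{H^s}^2$ for some $s=s(k)$. Hence
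\begin{equation}\label{Sz}
\sum_z(1+\cN_z)S_z(f)^2\prec\|f\|_{H^s}^2 .
\end{equation}
By Lemma \ref{lem:alg}, the jumps are bounded by $C\eta\sup_zS_z(f)$. Since $\kappa\eta^2=\ell^{-2}$, we have for $t\ge0$
\begin{equation}\label{br}
\frac{d\langle\cM(f)\rangle_t}{dt}\le\frac C{\ell^2}\sum_z\cN_zS_z(\nabla_{y_1}f)^2+C\alpha\sum_z\cN_zS_z(f)^2+\frac C{\ell^2}\sup_y|W_t(f(y,\cdot))|^2 .
\end{equation}
For $t<0$ the bracket rate is at most $C\|c_0\|_\infty\sum_zS_z(f)^2$. This proves the assertions after the first one.

{\sl Third step: the polynomial.} Fix $x\in\cB$ and $t$. Let $f_r$ be the result of applying $e^{(t-r)(\ell^{-2}\Delta-\alpha)/\e}$ to each variable of $f$, for $0\le r\le t$. For $r<0$ let $f_r=f_0$ (or $f_r=f$ if $t<0$). Then $W_r(f_r)(x)$ is a martingale going from $0$ to $W_t(f)(x)$. The energy identity for the heat equation gives
\[
\int_0^t\big(\ell^{-2}\|\nabla f_r\|_{H^s}^2+\alpha\|f_r\|_{H^s}^2\big)dr\le C\|f\|_{H^s}^2 .
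\]
By \eqref{Sz}, this controls the first two terms of \eqref{br}.

For the third term, $f_r$ is the convolution in $y_1$ of a function $\tilde f_r$ with the heat kernel at time $(t-r)/(\e\ell^2)$, and $\|\tilde f_r\|_{H^s}\le\|f\|_{H^s}$. The Cauchy-Schwarz inequality in $y_1$ and \eqref{Sz} yield
\[
\ell^{-2}\sup_y|W_r(f_r(y,\cdot))|^2\prec(\ell^2+t-r)^{-1}\|f\|_{H^s}^2 .
\]
The time integral of the right hand side is at most $C\log N\,\|f\|_{H^s}^2$. So \eqref{BDG} gives $W_t(f)(x)\prec\|f\|_{H^s}$, uniformly in $x\in\cB$.

Finally, apply this to $f$ and $Df$, and use the embedding $W^{1,p}\subset L^\infty$ on $\cB$ at scale $\ell$. Passing to the supremum in $x$ costs a factor $N^{C/p}$, and $p$ is arbitrary.
\end{proof}

\section{The correctors and the duality}\label{sec:dual}

This section is deterministic. Let $R=(\ell^2+\cL)^{-1}$. For words $w$ in the letters $\sigma\in\{+,0,-\}$, we define recursively
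\begin{align}
F_\emptyset&=g,&\psi_w&=RF_w,&F_{w\sigma}&=A_\sigma\cdot D\psi_w,\label{primal}\\
\omega_\emptyset&=1,&J_{w\sigma}&=A_\sigma\omega_w,&\omega_{w\sigma}&=-R\,D\cdot J_{w\sigma}.\label{dual}
\end{align}
The dot in \eqref{primal} contracts the vector indices of $A_\sigma$ and $D$, so $F_w$ and $\psi_w$ take values in $\R^2$. The $\psi_w$ are the correctors. The dual kernels $\omega_w$ and $J_w$ play the role of the density and the flux of the medium seen from a cell; they only serve in the next proof.

The operators $A_\sigma$ and $D$ reverse the parity under $y\mapsto-y$, and $R$ preserves it. So $F_w$, $\psi_w$ and $J_w$ are odd, while $\omega_w$ is even. In particular, \emph{$F_w$ and $J_w$ vanish whenever their degree is zero}.

For $j=0,1$, we say that a kernel depending on $\ell$ belongs to $\cS_j$ if
\[
|\hat f(\xi)|\le C_p|\xi|^j(1+|\xi|)^{-p}\qquad\text{for all }p,\text{ uniformly in }\ell\in(0,1].
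\]
Each $A_\sigma$ preserves $\cS_0$. The symbol of $\cL$ is at least $|\xi|^2/\e$, so $DR$ maps $\cS_1$ into $\cS_0$. The point is to recover a factor $|\xi|$ at every stage. Otherwise each resolvent could cost a negative power of $\ell$.

\begin{lem}\label{lem:cor}
All the kernels $F_w$ and $J_w$ belong to $\cS_1$. Consequently, for all $w$ and $s$,
\[
\|F_w\|_{H^s}^2+\|\psi_w\|_{H^s}^2\le C_{w,s}\log(2/\ell).
\]
\end{lem}

\begin{proof}
Set $\langle f,f'\rangle=k!\int ff'$ if both degrees equal $k$, and $\langle f,f'\rangle=0$ if the degrees differ. Then $A_\sigma$ and $A_{-\sigma}$ are adjoint, $D$ is skew-symmetric and $\cL$ is symmetric. The operators $A_0$, $A_-$ and $D$ are derivations for $\odot$, and
\begin{equation}\label{leib}
\cL(f\odot f')=\cL f\odot f'+f\odot\cL f'-2Df\odot Df' ,
\end{equation}
with the vector indices contracted in the last term. For fixed $\ell$ all our kernels are Schwartz functions, so they can be paired with plane waves.

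We prove by induction on $n$ that $F_w\in\cS_1$ for $|w|\le n$ and $J_w\in\cS_1$ for $|w|\le n+1$. For $n=0$ this holds because $g=-\nabla\phi$. Assume it for $n$. Then
\begin{equation}\label{ind}
|\hat\psi_w(\xi)|\le C_p|\xi|^{-1}(1+|\xi|)^{-p}\ \text{ and }\ D\psi_w\in\cS_0\quad(|w|\le n),\qquad\omega_w\in\cS_0\quad(|w|\le n+1).
\end{equation}
So the next $F$'s and $J$'s belong to $\cS_0$. It remains to show that their Fourier transforms are $O(r)$ at any point $\xi=(\xi_1,\dots,\xi_k)$ with $r=|\xi|\le1$.

Let $e=e^{-i\xi_1\cdot y}\odot\dots\odot e^{-i\xi_k\cdot y}$, so that $\langle f,e\rangle=k!\hat f(\xi)$. We denote by $e'$ and $e''$ products of some, possibly none, of the factors of $e$. Note that $De'=O(r)e'$ and $\cL e'=O(r^2)e'$. For $f\in\cS_0$ we have
\begin{equation}\label{split}
A_\sigma(f\odot e')=(A_\sigma f)\odot e'+\mathbf 1_{\{\sigma=0\}}\sum_{e''}(A_+f)\odot e''+E .
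\end{equation}
Here $e''$ runs over the ways of deleting one factor from $e'$, and $\hat E$ is a measure of total variation $O(r)$. For $\sigma=+$ this is exact with $E=0$. For $\sigma=-$ it follows from $\hat g(\xi_j)=O(r)$. For $\sigma=0$ it follows from $\|\hat g(\cdot+\xi_j)-\hat g\|_1=O(r)$.

{\sl First step: $\langle F_w,\omega_u\odot e'\rangle=O(r)$ if $|w|+|u|\le n+1$.} We use induction on $|w|$. If $e'$ is empty, the pairing vanishes by parity. If $w=\emptyset$ and $e'$ is not empty, it is zero or a bounded multiple of some $\hat g(\xi_j)$.

Now let $w=w'\sigma$. Move $A_\sigma$ to the right and use \eqref{split}. Up to $O(r)$, we are left with terms $\langle D\psi_{w'},J_{u'}\odot e''\rangle$, where $|u'|=|u|+1$. We may assume that $J_{u'}$ has positive degree, since it vanishes otherwise. By \eqref{dual} and \eqref{leib},
\[
-D\cdot(J_{u'}\odot e'')=(\ell^2+\cL)(\omega_{u'}\odot e'')-\omega_{u'}\odot\cL e''+2D\omega_{u'}\odot De''-J_{u'}\odot De'' .
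\]
Each of the last three terms is $O(r)$ times $f\odot e''$, with $f\in\cS_0$ of positive degree. Its pairing with $\psi_{w'}$ is $O(r)$ by \eqref{ind}, because $1/|\xi|$ is locally integrable in dimension at least two. The first term gives $\langle F_{w'},\omega_{u'}\odot e''\rangle$, which is $O(r)$ by induction.

Taking $u=\emptyset$ and $e'=e$, we obtain $F_w\in\cS_1$ for $|w|=n+1$.

{\sl Second step: $\langle\omega_u,F_w\odot e'\rangle=O(r)$ if $|w|+|u|\le n+1$.} We use induction on $|u|$. The pairing vanishes by parity if $e'$ is empty. If $e'$ is not empty and $u=\emptyset$, it vanishes because the degrees differ.

Now let $u=u'\sigma$. We may assume that $F_w$ has positive degree, so that $(1+|\xi|)\hat\psi_w$ is bounded in $L^1$ by \eqref{ind}. Using \eqref{leib} and then \eqref{dual},
\begin{align*}
\langle\omega_u,F_w\odot e'\rangle&=\langle(\ell^2+\cL)\omega_u,\psi_w\odot e'\rangle+O(r)=\langle J_u,D(\psi_w\odot e')\rangle+O(r)\\
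&=\langle\omega_{u'},A_{-\sigma}\cdot(D\psi_w\odot e')\rangle+O(r).
\end{align*}
By \eqref{split}, the last pairing is, up to $O(r)$, a sum of terms $\langle\omega_{u'},F_{w'}\odot e''\rangle$ with $|w'|=|w|+1$. They are $O(r)$ by induction.

Finally, let $|u|=n+1$ and apply \eqref{split} with $f=1$. Up to $O(r)$, the quantity $\langle J_{u\sigma},e\rangle=\langle\omega_u,A_{-\sigma}e\rangle$ is a sum of terms $\langle\omega_u,F_\emptyset\odot e'\rangle$. So $J_{u\sigma}\in\cS_1$, and the induction is complete.

The Sobolev bounds follow from $|\hat\psi_w|\le C_p|\xi|(\ell^2+|\xi|^2)^{-1}(1+|\xi|)^{-p}$.
\end{proof}

\section{Regularizing effect}\label{sec:reg}

For a fixed $\rho\in(0,1]$ we introduce the stopping time
\[
\tau_\rho=\inf\Big\{t\ge0:\ \sup_{r\ge\ell}\,(\rho/r)^\beta\,\Theta(\mu_t,r)\ge1\Big\}.
\]
The supremum is continuous in $t$. Let $f$ be a Schwartz function and $f_\ell=\ell^{-2}f(\cdot/\ell)$. For any finite measure $\mu\ge0$,
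\begin{equation}\label{Kl}
\|f_\ell*\nabla K_s*\mu\|_\infty\le C_f(s+\ell^2)^{-3/2}\,\Theta(\mu,\sqrt{s+\ell^2}),
\end{equation}
where $C_f$ is controlled by a Schwartz seminorm of $f$. This follows from \eqref{Kbound} if $s\ge\ell^2$, and by putting the derivative on $f_\ell$ otherwise. Before $\tau_\rho$ we have $\Theta(\mu_t,r)\le\min(2M,(r/\rho)^\beta)$ for $r\ge\ell$. As $\beta>1$, integration in $s$ gives
\begin{equation}\label{lip}
\|f_\ell*\nabla\gamma^i_t\|_\infty\le C_f/\rho,\qquad t\le\tau_\rho .
\end{equation}
In particular, $b^i=\nabla\phi_\ell*\gamma^i$ is bounded by $C_1/\rho$, with $C_1\ge1$ independent of $\rho$. We write \eqref{PS} as
\begin{equation}\label{decomp}
X^i_t-X^i_s=\sqrt2(B^i_t-B^i_s)+\int_s^tb^i(r,X^i_r)\,dr+I^i_{s,t},\qquad I^i_{s,t}=\frac\eta\ell\int_s^tW_r(g)(X^i_r)\,dr .
\end{equation}

\begin{proposition}[Averaging of the noise]\label{prop:avg}
W.o.p., for all $i$ and all $0\le s\le t\le\tau_\rho\wedge N^a$ with $t-s\le1$,
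\[
|I^i_{s,t}|\le N^{-\delta/4}\big(\sqrt{t-s}+\ell\big).
\]
\end{proposition}

\begin{proof}
Fix $i$, and let $\tau$ be the minimum of $\tau_\rho$, $N^a$ and the exit time of $X=X^i$ from $\cB$. All the estimates below are understood before $\tau$. Wick polynomials and $b=b^i$ are evaluated at $X_t$. By Lemmas \ref{lem:mom} and \ref{lem:cor}, the polynomials of $F_w$, $\psi_w$ and $D\psi_w$ are $\prec1$.

{\sl First step: freezing the concentration.} Let $\Gamma_t=(\phi_\ell*\gamma_t)(X_t)$, so that $\Gamma\prec1$ by \eqref{gam}. Formula \eqref{prod} gives
\begin{equation}\label{prod2}
W(g)\cdot W(D\psi_w)=W(F_{w+})+\eta W(F_{w0})+\Gamma\,W(F_{w-})+E_w,
\end{equation}
where, $k$ being the degree of $\psi_w$,
\[
E_w=k\int\gamma_t(X_t+\ell y)\Big(f(y)-\phi(y)\int f\Big)dy,\qquad f(y)=g(y)\cdot W\big((D\psi_w)(y,\cdot)\big).
\]
Every Schwartz seminorm of $f$ is $\prec1$, by the last bound of Lemma \ref{lem:mom} applied to the $y_1$-derivatives of $D\psi_w$. The function $f-\phi\int f$ has zero integral. It is therefore the divergence of a Schwartz vector field, with seminorms controlled by those of $f$. Integrating by parts and using \eqref{lip}, we get
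\begin{equation}\label{Ew}
E_w\prec\ell .
\end{equation}

Next, \eqref{lip} with $f=\nabla\phi$ bounds $\Delta\phi_\ell*\gamma$ by $C/\ell$. Also $\phi_\ell*\mu_t\le C\ell^{\beta-2}\le C/\ell$. The equation for $\gamma$ then gives $\partial_t\phi_\ell*\gamma\prec1/\ell$. By It\^o's formula, $\Gamma$ is a continuous semimartingale with drift $\prec1/\ell$ and martingale part $\sqrt2\int b\cdot dB^i$.

{\sl Second step: the corrector.} Define the coefficients
\[
a_\emptyset=\eta,\qquad a_{w+}=\eta a_w,\qquad a_{w0}=\eta^2a_w,\qquad a_{w-}=\eta\Gamma a_w .
\]
Then $a_w\prec\eta^{|w|+1}$. Moreover, $a_w$ has drift $\prec\eta/\ell$ and diffusion coefficient $\prec\eta$. Fix an integer $n\ge2/\delta$, so that $\eta^n\le1/N\le\ell$, and set
\[
\Psi_t=\ell\sum_{|w|<n}a_wW_t(\psi_w)(X_t).
\]
We have $\Psi_t\prec\eta\ell$. By \eqref{ito}, \eqref{noise} and $\cL\psi_w=F_w-\ell^2\psi_w$, the drift of $W_t(\psi_w)(X_t)$ is
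\[
-\frac1{\ell^2}W(F_w)+\Big(1-\frac{k\alpha}\e\Big)W(\psi_w)+\frac1\ell\,b\cdot W(D\psi_w)+\frac\eta{\ell^2}W(g)\cdot W(D\psi_w).
\]
Multiply this by $\ell a_w$. The two middle terms become $\prec\eta$. By \eqref{prod2} and \eqref{Ew}, the other two become
\[
-\frac1\ell a_wW(F_w)+\frac1\ell\sum_\sigma a_{w\sigma}W(F_{w\sigma}),
\]
up to an error $\prec\eta^2$. The sum over $|w|<n$ telescopes; here we use that the $F_w$ of degree zero vanish. What remains is $-(\eta/\ell)W(g)$, together with the terms $|w|=n$, which are $\prec\eta^{n+1}/\ell\le\eta$.

The drift of $a_w$ contributes $\prec\ell\cdot\eta/\ell=\eta$ to the drift of $\Psi$. So does the covariation of $a_w$ with $\ell W(\psi_w)$. Altogether,
\[
d\Psi_t=-\frac\eta\ell W_t(g)(X_t)\,dt+U_t\,dt+d\widetilde\cM_t,\qquad U_t\prec\eta .
\]
The martingale $\widetilde\cM$ consists of an integral against $B^i$ with integrand $\prec\eta$, and of the terms $\ell a_w\,d\cM(\psi_w)$. By Lemma \ref{lem:mom}, its bracket rate is $\prec\eta^2$ and its jumps are $\prec\eta^2\ell$.

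{\sl Third step: conclusion.} Let $s\le t\le s+1$ be deterministic. Applying \eqref{BDG} to the stopped martingale, we get
\[
|I^i_{s,t}|\,\mathbf 1_{\{t\le\tau\}}\prec\eta\big(\sqrt{t-s}+\ell\big).
\]
Recall that $\eta\le N^{-\delta/2}$. Markov's inequality and a union bound give the claim, with $N^{-\delta/3}$ in place of $N^{-\delta/4}$, for all $i$ and all $s,t$ in a grid of polynomial size. W.o.p., the integrand of $I^i$ is bounded by $N^C$ and no cell leaves its ball. Hence a sufficiently fine grid suffices.
\end{proof}

At all scales above $\ell$, the cells thus move like independent Brownian motions with a bounded drift. It follows that they cannot concentrate at a small scale unless they concentrate at the scale $\rho$.

\begin{lem}\label{lem:reg}
There are positive constants $\rho_0$, $\theta_*$ and $C_2$ such that, for each $\rho\le\rho_0$, the following holds w.o.p. We have $\tau_\rho>0$, and if $\tau_\rho\le N^a$ then $\Theta(\mu_{\tau_\rho},C_2\rho)>\theta_*$.
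\end{lem}

\begin{proof}
Fix $\Lambda\ge2$. For $s\le t$ put
\[
\mu_{s,t}=m\sum_i\delta_{X^i_s+\sqrt2(B^i_t-B^i_s)} .
\]
Given the past at time $s$, the quantity $\mu_{s,t}(B(x,r))/m$ is a sum of independent Bernoulli variables. It exceeds twice its mean plus $j$ with probability at most $e^{-j/C}$. Consequently, w.o.p., for all $x$, all $r\in[\ell,1]$ and all $0\le s\le t\le N^a$,
\begin{align}
\mu_{s,t}(B(x,4r))&\le C_3\Lambda^{-2}\,\Theta(\mu_s,\Lambda r)+N^{\delta/4-1}\quad\text{if }t-s=\Lambda^2r^2,\label{c1}\\
\mu_{0,t}(B(x,4r))&\le C_3\|n_0\|_\infty r^2+N^{\delta/4-1},\label{c2}
\end{align}
where $C_3$ is universal. For \eqref{c2} we use instead that the points $X^i_0+\sqrt2B^i_t$ are independent, with density at most $\|n_0\|_\infty/M$. To get uniformity, take a union bound over a polynomial grid in $(s,t,r)$ and over a polynomial net of points $x$ near the cells. Intermediate values follow because, w.o.p., all the paths are H\"older continuous with constant $N^C$.

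By (H3), $N^{\delta/4-1}\le N^{-\delta/4}\ell^\beta$. So \eqref{c2} at $t=0$ gives $\tau_\rho>0$ when $\rho_0$ is small. Choose $\Lambda$ such that $C_3\Lambda^{\beta-2}\le1/4$, and set $r_1=\rho/(C_1\Lambda^2)$.

Let $t=\tau_\rho\le N^a$, $\ell\le r\le r_1$ and $s=(t-\Lambda^2r^2)_+$. For large $N$, each of the last two terms in the decomposition \eqref{decomp} is at most $r$. Hence $\mu_t(B(x,2r))\le\mu_{s,t}(B(x,4r))$. Use \eqref{c1} and $\Theta(\mu_s,\Lambda r)\le(\Lambda r/\rho)^\beta$ if $s>0$, and use \eqref{c2} if $s=0$. For small $\rho_0$, we get in both cases
\[
\Theta(\mu_t,r)\le\tfrac12(r/\rho)^\beta .
\]
The same bound holds for $r\ge C_2\rho$, where $C_2=(4M)^{1/\beta}$, because the total mass is at most $2M$. It would hold for $r_1\le r\le C_2\rho$ as well if
\[
\Theta(\mu_t,C_2\rho)\le\theta_*:=\tfrac12(C_1\Lambda^2)^{-\beta}.
\]
That would contradict the definition of $\tau_\rho$.
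\end{proof}

\section{The mean-field limit}\label{sec:limit}

Let $b$ be defined like $b^i$, but with the contribution of cell $i$ included. By \eqref{Kl}, $\|b-b^i\|_\infty\le C/(N\ell)\le CN^{-\delta}$.

Fix $\rho\le\rho_0$ and $L\ge1$. For an integer $s\le N^a$ and $t\in[s,s+L]$, apply It\^o's formula to the processes $X^i_t-I^i_{s,t}$. Before $\tau_\rho\wedge N^a$, they are within $CN^{-\delta/4}$ of $X^i_t$ by Proposition \ref{prop:avg}. The resulting martingale, with values in $H^{-5}(\R^2)$, has bracket at most $C/N$. Since $H^5\subset C^3_b$, Burkholder's inequality in Hilbert space and a union bound over $s$ show that, w.o.p.,
\begin{equation}\label{defect}
\Big\|\mu_t-\mu_s-\int_s^t\big(\Delta\mu_r-\nabla\cdot(b\mu_r)\big)dr\Big\|_{H^{-5}}\le CN^{-\delta/4}
\end{equation}
for all such $s$ and all $t\in[s,s+L]$ with $t\le\tau_\rho\wedge N^a$. By the law of large numbers and the bounded differences inequality, there is also a sequence $\theta_N\to0$ such that $d(\mu_0,n_0)\le\theta_N$ w.o.p.

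Let $\Omega_N$ be the event on which these two bounds hold, together with the conclusions of Proposition \ref{prop:avg} and Lemma \ref{lem:reg}. It has overwhelming probability. The rest of the argument is pathwise.

\begin{lem}[Compactness]\label{lem:comp}
Along a sequence $N\to\infty$, choose a sample in $\Omega_N$, a point $x_N$, an integer $s_N\ge0$ and a time $t_N\in[s_N,s_N+L]$ with $t_N\le\tau_\rho\wedge N^a$. Along a subsequence, $t_N-s_N\to T$, and the measures $\mu_{(s_N+t)\wedge t_N}(x_N+\cdot)$ converge vaguely, uniformly in $t\in[0,L]$.

On $[0,T]$ the limit is a Morrey solution. Its external drift satisfies $\|h(t)\|_\infty\le C_ht^{-1/2}$, with $C_h$ independent of $\rho$ and $L$. If $s_N=0$ and $x_N=0$, the limit is the solution of \eqref{KS}; in particular $T<T^*$.
\end{lem}

\begin{proof}
Translate space and time so that $x_N=0$ and $s_N=0$. The drifts $b$ are uniformly bounded, so \eqref{defect} and the Arzel\`a-Ascoli theorem give the convergence. The limit $n_t$ has mass at most $M$, and $\Theta(n_t,r)\le(r/\rho)^\beta$ for all $r>0$. Write
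\begin{equation}\label{bsplit}
b(t)=P_tb(0)+\phi_\ell*\int_0^t\nabla K_s*\mu_{t-s}\,ds .
\end{equation}
The first term is uniformly bounded and is equicontinuous away from $t=0$. Along a subsequence it converges locally uniformly on $t>0$ to some $h$. It is generated by $c_0$ and by the cells before the window, so
\[
\|P_tb(0)\|_\infty\le Ct^{-1/2}\|c_0\|_\infty+CM\int_0^\infty(t+s)^{-3/2}ds\le C_ht^{-1/2}.
\]
In the second term of \eqref{bsplit}, the lags $s\le\sigma$ contribute $O((\sigma+\ell^2)^{(\beta-1)/2})$ by \eqref{Kl}. For the other lags, the kernel is uniformly continuous and vanishes at infinity. So this term converges locally uniformly to $\nabla v$. Passing to the limit in \eqref{defect} gives \eqref{KSh}.

If no translation was made, the initial datum is $n_0$ and $h=P_t\nabla c_0$. By Appendix \ref{ap:morrey}, the limit is then bounded on $[0,T]$ and coincides with the solution of \eqref{KS}.
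\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $L\ge T$, and take $\rho\le\rho_0$ so small that $\Theta(n(t),C_2\rho)\le\theta_*/2$ on $[0,T]$. We claim that
\[
\sup_{t\le T\wedge\tau_\rho}d(\mu_t,n(t))\to0\qquad\text{uniformly on }\Omega_N .
\]
Otherwise, apply Lemma \ref{lem:comp} to samples that violate it, with $s_N=0$, $x_N=0$ and $t_N=T\wedge\tau_\rho$. The measures $n(t)$, $t\le T$, form a tight family of mass $M$, and the mass of $\mu_t$ tends to $M$. So the uniform vague convergence is a uniform convergence for $d$, which is a contradiction.

The function $\Theta(\cdot,C_2\rho)$ is Lipschitz for $d$. Thus Lemma \ref{lem:reg} gives $\tau_\rho>T$ on $\Omega_N$ for large $N$, and the convergence of $\mu$ is proved.

Splitting the lags as in \eqref{bsplit}, we deduce that, uniformly on $\Omega_N$ and in $i$,
\[
\int_0^T\|b^i(t)-\nabla c(t)\|_\infty\,dt\to0,\qquad\sup_{t\le T}\|\phi_\ell*\gamma^i_t-c(t)\|_\infty\to0 .
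\]
The second limit, together with \eqref{noise} and Lemma \ref{lem:mom}, gives the convergence of the sensed concentration.

Since $n$ and $\nabla c_0$ are bounded, Duhamel's formula for $c$ gives
\[
|\nabla c(t,x)-\nabla c(t,y)|\le C(1+t^{-1/2})\,\varpi(|x-y|),\qquad\varpi(r)=r\big(1+(\log r)_-\big).
\]
In particular $Y^i$ is well defined. By \eqref{decomp} and Proposition \ref{prop:avg},
\[
|X^i_t-Y^i_t|\le o(1)+C\int_0^t(1+s^{-1/2})\,\varpi(|X^i_s-Y^i_s|)\,ds,
\]
uniformly on $\Omega_N$ and in $i$. Osgood's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $C_*$ be the constant of Proposition \ref{prop:free} associated with the $C_h$ of Lemma \ref{lem:comp}. It does not depend on $\rho$. Fix $L_1>0$ and $\lambda\le1/2$, and take $L=L_1+1$. We claim that, on $\Omega_N$ and for large $N$,
\begin{equation}\label{restart}
\Theta(\mu_t,\lambda\sqrt{L_1})\le\frac{2C_*}{\log(1/\lambda)}\qquad\text{for }L_1\le t\le\tau_\rho\wedge N^a .
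\end{equation}
Otherwise, choose samples, times $t_N$ and centres $x_N$ at which this fails, and set $s_N=\lfloor t_N-L_1\rfloor$. Lemma \ref{lem:comp} produces a Morrey solution on $[0,T]$, with $T\ge L_1$, such that $\Theta(n_T,\lambda\sqrt T)\ge2C_*/\log(1/\lambda)$. This contradicts Proposition \ref{prop:free}.

First take $L_1<T^*$, and $\lambda$ such that the right hand side of \eqref{restart} is at most $\theta_*$. Choose $\rho$ so small that $C_2\rho\le\lambda\sqrt{L_1}$ and that the proof of Theorem \ref{th1} gives $\tau_\rho>L_1$. Then \eqref{restart} and Lemma \ref{lem:reg} imply that $\tau_\rho>N^a$ w.o.p. Applying Lemma \ref{lem:comp} on an arbitrary interval $[0,T]$, we recover the fact that $T^*=\infty$.

Now let $\theta>0$. Choose $\lambda$ such that $3C_*/\log(1/\lambda)\le\theta$, and put $L_1=\lambda^{-2}$. For $L_1\le t\le N^a$, use \eqref{restart} for $\mu_t$ and Proposition \ref{prop:free} for $n(t)$. This gives, w.o.p.,
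\[
d_{loc}(\mu_t,n(t))\le\Theta(\mu_t,1)+\Theta(n(t),1)\le\theta .
\]
The interval $[0,L_1]$ is covered by Theorem \ref{th1}.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Morrey solutions}\label{ap:morrey}
Since $\beta>1$, inequality \eqref{Kbound} shows that $\nabla v$ is bounded and continuous. The drift $b=\nabla v+h$ and the mass being bounded, a cut-off argument allows test functions in $C_b^2$. Hence the mass is conserved and, $G_t$ denoting the heat kernel,
\[
n_t=G_t*n_0-\int_0^t\nabla G_{t-s}*(bn_s)\,ds .
\]
As in \eqref{Kbound}, the integrand is bounded by $C(t-s)^{(\beta-3)/2}$, which is integrable. So $\|n_t\|_\infty\le\|G_t*n_0\|_\infty+C$.

For two bounded solutions with the same $n_0$ and $h$, we have
\[
\|n_t-n'_t\|_\infty+\|b(t)-b'(t)\|_\infty\le C\int_0^t(t-s)^{-1/2}\big(\|n_s-n'_s\|_\infty+\|b(s)-b'(s)\|_\infty\big)ds .
\]
Gronwall's lemma gives uniqueness. The same estimates give local existence in $L^1\cap L^\infty$ by contraction, and continuation of the solution as long as it stays bounded.

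\subsection{The algebra of Wick polynomials}\label{ap:wick}
\begin{proof}[Proof of Lemma \ref{lem:alg}]
The map $f\mapsto W_t(f)(x)$ is the integral of $f((\cdot-x)/\ell)$ against a finite signed measure that does not depend on $x$. This gives the formula for $\nabla_xW$. By polarization and density, it is enough to check the other identities for $f=u^{\otimes k}$, that is, on the generating function \eqref{gen}.

Differentiating $\cZ$ in the direction $g(1+\eta u)$, componentwise, gives
\[
\cZ'(u)[g+\eta gu]=\Big(W(g)-\int\gamma(x+\ell y)g(y)u(y)\,dy\Big)\cZ(u).
\]
The part of degree $k$ in $u$ is \eqref{prod}. Removing the quantum $q$ replaces $\cZ$ by $\cZ^q=\cZ/(1+\eta u(y_q))$. Expanding this quotient in $u$ and using $\eta\le1$ gives the bound on $W^q$.

A birth at $x+\ell y$ adds $\eta u(y)\cZ$ to $\cZ$, and the death of $q$ subtracts $\eta u(y_q)\cZ^q$. The gradient of $\cZ$ with respect to the position of $q$ is $(\eta/\ell)\nabla u(y_q)\cZ^q$. This identifies the three martingales.

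It remains to compute the drift. Recall that $\e\partial_t\gamma=(\Delta-\alpha)\gamma+m\sum_{j\ne i}\delta_{X^j}$. Since $\kappa\eta=\eta^{-1}\ell^{-2}$, the compensator of the births cancels the contribution of the source term of this equation. The same cancellation occurs for $t<0$, where there is no other term. For $t\ge0$, with $\tilde u=\e^{-1}(\ell^{-2}\Delta-\alpha)u$, the remaining drift is
\[
\eta\sum_q\tilde u(y_q)\cZ^q-\frac\cZ\eta\int\gamma(x+\ell y)\tilde u(y)\,dy=\cZ'(u)[\tilde u].
\]
Its part of degree $k$ gives \eqref{ito}.
\end{proof}

\end{document}
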